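\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bW}{\mathbf{W}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\overline{\mathcal{H}}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\hC}{\hat{C}}
\newcommand{\hx}{\hat{x}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof of the Lee--Tanaka theorems]{Two projections and a generating function:\\ a short proof of the Lee--Tanaka theorems\\ on dual polar graphs}
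\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E30, 20C08, 33D45, 33D80}

\begin{abstract}
Let $\Gamma$ be a dual polar graph of diameter $D\geqslant 3$, let $C$ be a maximal clique, and let $x\in C$. Lee and Tanaka showed that the primary module of the generalized Terwilliger algebra of $(x,C)$ is an irreducible module for a nil-DAHA of type $(C_1^\vee,C_1)$. From it they obtained the recurrence and orthogonality relations of the non-symmetric dual $q$-Krawtchouk polynomials. We give a short proof of these theorems, with all their explicit constants. The module comes from two averaging projections, the polynomials from one generating function, and the weights from two first-order recurrences. No Leonard systems are needed.
\end{abstract}

\maketitle

\section{Introduction}

Every $Q$-polynomial distance-regular graph carries a finite family of orthogonal polynomials, and Leonard's theorem \cite{Leonard,BI} places that family in the Askey scheme \cite{KLS}. The structure of the graph around a vertex is recorded by the Terwilliger algebra \cite{Ter}. For the dual polar graphs, which are the subject of this paper, the family consists of dual $q$-Krawtchouk polynomials \cite{Stanton}.

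The same special functions arise from Cherednik's double affine Hecke algebras (DAHAs) \cite{Che}. In type $(C_1^\vee,C_1)$ these algebras govern the Askey--Wilson polynomials and their non-symmetric versions \cite{Sahi,NS}. Degenerate forms of them were studied by Cherednik and Orr \cite{CO}, who call them nil-DAHAs, and by Mazzocco \cite{Maz}.

Lee \cite{Lee1,Lee2} connected the two subjects for graphs of $q$-Racah type with a Delsarte clique. Lee and Tanaka \cite{LT} then treated the dual polar graphs, and Lee \cite{Lee3} the Grassmann graphs. In \cite{LT}, a vertex $x$ and a maximal clique $C\ni x$ determine a $2D$-dimensional space $\bW$. The main theorems there say that $\bW$ is an irreducible nil-DAHA module whose action reproduces that of the generalized Terwilliger algebra, and they give recurrence and orthogonality relations for the associated Laurent polynomials $\ell_i^\pm$. The proof computes the adjacency matrix on $\bW$, splits $\bW$ in two ways into four Leonard systems, and finds their parameter arrays. It then diagonalizes a generator $\cX$ in a second basis and takes the weights from a trace formula for Leonard systems. The module reappears as an example in the recent classification by Park, Lee and Baek \cite{PLB}.

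We reprove these theorems without any of those steps. The statements are Lee and Tanaka's; our contribution is the proof, which rests on three observations. First, if $\cX$ is \emph{defined} from two projections that commute with the adjacency matrix $A$, then the identity relating $A$ to $\cX+\cX^{-1}$ has to be checked on only one vector. Second, the generating functions of the $\ell_i^\pm$ and those of the standard basis of $\bW$ solve the same pair of linear equations. Third, the vanishing of one linear functional on the non-constant $\ell_i^\pm$ gives two first-order recurrences for its weights, and these weights determine the whole inner product. We quote only the classical facts (F1)--(F3) on dual polar graphs and the three-term recurrence \eqref{ASCrec} of the Al-Salam--Chihara polynomials.

Several ingredients have been used before. The two projections occur in \cite[Theorem~8.14]{LT}, whose authors indicate that they guided the construction; we take that theorem as a definition. The space $\bW$, the eigenvectors $\by_j$, and the way we transfer recurrences from $\bW$ to polynomials also come from \cite{LT}. Operators like our $Y^\pm$ appear in \cite{Maz,PLB}, and our irreducibility argument is the usual one, found also in \cite{PLB}. For products of two block diagonal matrices in DAHA modules, see also \cite{TVZ}. The reflections of the variable used in Section~\ref{S:orth} are those of the polynomial representation of the DAHA \cite{NS}. The space $p^\perp\mathbb{C}[\xi]$ used there is taken from \cite{KB}, and the fact that $\eta\ell_i^+$ is a polynomial in $q\eta+\eta^{-1}$ corresponds to the use of the polynomials $Q_n^\dagger$ in \cite[Section~3]{Maz}.

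The paper is organized as follows. Section~\ref{S:graph} introduces the graph, the space $\bW$, and the two projections. Section~\ref{S:DAHA} constructs the module and proves \cite[Theorems~8.13 and~8.14]{LT} as Theorem~\ref{thm:module}. Section~\ref{S:poly} treats the polynomials and proves \cite[Theorem~9.5]{LT} as Theorem~\ref{thm:rec}. Section~\ref{S:orth} proves \cite[Theorem~10.7]{LT}, with its explicit weights, as Theorem~\ref{thm:orth}.

We fix some notation. For a finite set $X$, the space $\mathbb{C}^X$ has the inner product $\langle u,v\rangle=u^t\overline{v}$. The characteristic vector of $S\subset X$ is $\hat S$, and $\hx$ is that of $\{x\}$. Laurent polynomials are in the variable $\eta$, and $\xi=\eta+\eta^{-1}$. For a prime power $q$ we write $[n]=(q^n-1)/(q-1)$ and $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$.

\section{Dual polar graphs and the space $\bW$}\label{S:graph}

Consider one of the formed spaces $[C_D(q)]$, $[B_D(q)]$, $[D_D(q)]$, $[{}^2D_{D+1}(q)]$, $[{}^2A_{2D}(\sqrt q)]$, $[{}^2A_{2D-1}(\sqrt q)]$ over $\mathbb{F}_q$. Let $e=1,1,0,2,\frac32,\frac12$ respectively, and put $s=q^e$. The \emph{dual polar graph} $\Gamma$ has as its vertex set $X$ the maximal totally isotropic subspaces. These have dimension $D$, and two of them are adjacent when they meet in dimension $D-1$.

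Let $\Gamma_i(y)$ be the set of vertices at distance $i$ from $y$. Let $A_i$ be the $i$th distance matrix, with $A_i=0$ unless $0\leqslant i\leqslant D$, and put $A=A_1$. The following facts are standard; see \cite[Sections~6.4 and~9.4]{BCN}, and also \cite[Lemma~16.5]{Wor} for (F3).

\begin{itemize}
\item[(F1)] $\Gamma$ is distance-regular of diameter $D$, with $|X|=(-s;q)_D$ and
\[
a_i=(s-1)[i],\qquad b_i=sq^i[D-i],\qquad c_i=[i].
\]
Thus $AA_i=b_{i-1}A_{i-1}+a_iA_i+c_{i+1}A_{i+1}$, and the $A_i$ span $M=\mathbb{C}[A]$.
\item[(F2)] A maximal clique has $1+s$ vertices, and it contains a unique vertex nearest to any given vertex of $\Gamma$.
\item[(F3)] The orthogonal projection onto the eigenspace of the second largest eigenvalue of $A$ is $E_1=|X|^{-1}\sum_i(\alpha^*+\beta^*q^{-i})A_i$, where
\[
\alpha^*=\frac{q(1+q^{D+e-2})}{1-q},\qquad
\beta^*=\frac{q(1+q^{D+e-2})(1+q^{D+e-1})}{(q-1)(1+q^{e-1})}.
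\]
\end{itemize}

\begin{Assumption}
From now on $D\geqslant3$, $C$ is a maximal clique of $\Gamma$, and $x\in C$.
\end{Assumption}

The \emph{generalized Terwilliger algebra} $\mathbf{T}$ is generated by $A$ and the dual adjacency matrices
\[
A^*=|X|\operatorname{diag}(E_1\hx),\qquad \wt A^*=\frac{|X|}{|C|}\operatorname{diag}(E_1\hC).
\]
Let $C_i$ be the set of vertices at distance $i$ from $C$, and put $C_i^-=C_i\cap\Gamma_i(x)$ and $C_i^+=C_i\cap\Gamma_{i+1}(x)$. By (F2), a vertex of $C_i$ has distance $i$ from one vertex of $C$ and distance $i+1$ from the other $s$. So these sets are empty unless $0\leqslant i\leqslant D-1$, and for all $i$ we have
\begin{equation}\label{basic}
\hC_i=\hC_i^-+\hC_i^+,\qquad A_i\hx=\hC_{i-1}^++\hC_i^-,\qquad A_i\hC=\hC_i+s\hC_{i-1}.
\end{equation}

\begin{Lemma}\label{lem:sizes}
For $0\leqslant i\leqslant D-1$,
\[
|C_i^-|=s^i\prod_{n=1}^i\frac{q^D-q^n}{q^n-1},\qquad |C_i^+|=s|C_i^-|.
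\]
\end{Lemma}

\begin{proof}
Let $y,y'\in C$ be distinct. The vertices of $C_i$ whose nearest vertex in $C$ is $y$ form the set $\Gamma_i(y)\cap\Gamma_{i+1}(y')$. By distance-regularity, this set has $|\Gamma_i(y)|b_i/b_0=b_1\cdots b_i/(c_1\cdots c_i)$ elements. The choice $y=x$ gives $C_i^-$, and the other $s$ choices partition $C_i^+$.
\end{proof}

Let $\bW$ be the $2D$-dimensional space with orthogonal basis
\begin{equation}\label{basis}
\hC_0^-,\ \hC_0^+,\ \hC_1^-,\ \hC_1^+,\ \dots,\ \hC_{D-1}^-,\ \hC_{D-1}^+.
\end{equation}
By \eqref{basic}, it contains $M\hx$ and $M\hC$, and $M\hC$ is spanned by the $\hC_i$. Let $\pi$ and $\wt\pi$ be the orthogonal projections of $\bW$ onto $M\hx$ and $M\hC$. To clear denominators, put $P=(q^D-1)\pi$ and $\wt P=(1+s)\wt\pi$.

\begin{Lemma}\label{lem:proj}
We have $\bW=M\hx+M\hC$. The matrix $A$ preserves $\bW$ and commutes with $\pi$ and $\wt\pi$. For $0\leqslant i\leqslant D$,
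\begin{equation}\label{P}
P\hC_{i-1}^+=(q^i-1)A_i\hx,\quad P\hC_i^-=(q^D-q^i)A_i\hx,\qquad
\wt P\hC_i^-=\hC_i,\quad \wt P\hC_i^+=s\hC_i.
\end{equation}
\end{Lemma}

\begin{proof}
The first vector in \eqref{basis} is $\hx$, and the sum of two consecutive ones is some $\hC_i$ or some $A_i\hx$. Hence $\bW=M\hx+M\hC$. The real symmetric matrix $A$ preserves both summands, so it commutes with both projections. Finally, $\pi$ averages over each $\Gamma_i(x)$ and $\wt\pi$ averages over each $C_i$. This gives \eqref{P}, because $|C_{i-1}^+|:|C_i^-|=(q^i-1):(q^D-q^i)$ and $|C_i^-|:|C_i^+|=1:s$ by Lemma~\ref{lem:sizes}.
\end{proof}

Define diagonal operators $Y^\pm$ on $\bW$ by
\[
Y^-\hC_i^-=q^{-i}\hC_i^-,\qquad Y^+\hC_i^+=q^{-i-1}\hC_i^+,\qquad Y^-\hC_i^+=Y^+\hC_i^-=0.
\]
By (F3), $A^*$ is $\alpha^*+\beta^*q^{-i}$ on $\Gamma_i(x)$, and $\wt A^*$ is $\alpha^*+\beta^*(q^{-i}+sq^{-i-1})/(1+s)$ on $C_i$. So on $\bW$ we have
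\begin{equation}\label{dual}
A^*=\alpha^*+\beta^*(Y^-+Y^+),\qquad \wt A^*=\alpha^*+\wt\beta^*(Y^-+qY^+),\qquad
\wt\beta^*:=\frac{1+q^{e-1}}{1+q^e}\beta^*.
\end{equation}
In particular $\bW$ is a $\mathbf{T}$-module, the \emph{primary} one.

\section{The nil-DAHA module}\label{S:DAHA}

We use the scalars
\[
\kappa=q^{-e/2},\qquad \kappa'=\sqrt{-1}\,q^{-D/2},\qquad \tau=\kappa\kappa',\qquad \sigma=-s\tau.
\]
They satisfy $\kappa^{-1}=s\kappa$, $\kappa'^{-1}=-q^D\kappa'$, and $\tau\sigma=q^{-D}$.

\begin{Definition}[{\cite[Definition~8.1]{LT}}]
The \emph{nil-DAHA} $\cH$ is the $\mathbb{C}$-algebra with generators $\cT^{\pm1}$, $\cU$, $\cX^{\pm1}$ and relations
\[
(\cT-\kappa)(\cT+\kappa^{-1})=(\cT'-\kappa')(\cT'+\kappa'^{-1})=\cU(\cU+1)=\cU'^2=0,
\]
where $\cT'=\cX\cT^{-1}$ and $\cU'=\cX^{-1}(\cU+1)$. In $\cH$ we put
\[
\cA=\cX+\cX^{-1},\qquad \cA^*=\kappa'(\cT\cU'+\cU\cT'),\qquad \wt\cA^*=\kappa'(\cT\cU'+q\,\cU\cT').
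\]
\end{Definition}

We use the same letters for the following operators on $\bW$:
\begin{equation}\label{ops}
\cT=\kappa(\wt P-s),\qquad \cT'=\kappa'(q^D-P),\qquad \cX=\cT'\cT,\qquad \cU=\kappa'^{-1}Y^+\cT'^{-1}.
\end{equation}
Here $\cT$ is $\kappa$ on the image of $\wt\pi$ and $-\kappa^{-1}$ on its kernel. Likewise $\cT'$ is $\kappa'$ on the image of $\pi$ and $-\kappa'^{-1}$ on its kernel. So the first two relations of $\cH$ hold, and
\[
\cT^{-1}=\kappa(\wt P-1),\qquad \cT'^{-1}=-\kappa'(1+P).
\]
By \eqref{P}, the operators $\cT^{\pm1}$ act on the pair $(\hC_i^-,\hC_i^+)$, and $\cT'^{\pm1}$ on the pair $(\hC_{i-1}^+,\hC_i^-)$, by the matrices
\begin{equation}\label{blocks}
\begin{aligned}
\cT&:\ \kappa\begin{pmatrix}1-s&s\\1&0\end{pmatrix},&
\cT'&:\ \kappa'\begin{pmatrix}q^D-q^i+1&q^i-q^D\\1-q^i&q^i\end{pmatrix},\\
\cT^{-1}&:\ \kappa\begin{pmatrix}0&s\\1&s-1\end{pmatrix},&\qquad
\cT'^{-1}&:\ -\kappa'\begin{pmatrix}q^i&q^D-q^i\\q^i-1&q^D-q^i+1\end{pmatrix}.
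\end{aligned}
\end{equation}
The columns give the images. The formulas remain valid for $i=0$ and $i=D$, where some of the vectors are zero.

\begin{Proposition}\label{prop:rep}
The operators \eqref{ops} make $\bW$ an $\cH$-module, on which $\kappa'\cT\cU'=Y^-$ and $\kappa'\cU\cT'=Y^+$.
\end{Proposition}

\begin{proof}
Since $\cU=-Y^+(1+P)$, we have
\begin{equation}\label{U}
\cU\hC_{i-1}^+=-\hC_{i-1}^+,\qquad \cU\hC_i^-=(1-q^{D-i})\hC_{i-1}^+.
\end{equation}
Comparing with the second column of $\cT'$ in \eqref{blocks}, we get $\cU+1=\kappa'^{-1}\cT'Y^-$. Hence $\cU(\cU+1)=\kappa'^{-2}Y^+Y^-=0$ and $\cU'=\kappa'^{-1}\cT^{-1}Y^-$. Thus $\cU'$ kills $\hC_i^+$ and sends $\hC_i^-$ to $\kappa\kappa'^{-1}q^{-i}\hC_i^+$, so $\cU'^2=0$.
\end{proof}

The matrices \eqref{blocks} and \eqref{U} are those that define the module in \cite[Corollary~8.8]{LT}, so the two module structures are equal.

\begin{Theorem}\label{thm:module}
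Let $\alpha=(q^e-1)/(1-q)$ and $\beta=q^{D+e}/(q-1)$. On $\bW$ we have
\begin{gather*}
A=\alpha+\beta\tau\cA,\qquad A^*=\alpha^*+\beta^*\cA^*,\qquad \wt A^*=\alpha^*+\wt\beta^*\wt\cA^*,\\
\pi=\frac{\cT'+\kappa'^{-1}}{\kappa'+\kappa'^{-1}},\qquad \wt\pi=\frac{\cT+\kappa^{-1}}{\kappa+\kappa^{-1}}.
\end{gather*}
The $\cH$-module $\bW$ is irreducible.
\end{Theorem}

\begin{proof}
The formulas for $\pi$ and $\wt\pi$ restate \eqref{ops}. Those for $A^*$ and $\wt A^*$ follow from \eqref{dual} and Proposition~\ref{prop:rep}. Since $\beta\tau^2=1/(1-q)$, the formula for $A$ is equivalent to
\begin{equation}\label{A}
\cX+\cX^{-1}=\tau+\sigma+\tau(1-q)A.
\end{equation}
From $\cT'\hx=\kappa'\hx$, $\cT\hx=\kappa((1-s)\hx+\hC_0^+)$, and $P\hC_0^+=(q-1)A\hx$, we find
\[
\cX^{-1}\hx=-\tau q^D\hC_0^+,\qquad \cX\hx=(\tau+\sigma)\hx+\tau q^D\hC_0^++\tau(1-q)A\hx.
\]
So the two sides of \eqref{A} agree on $\hx$, and
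\begin{equation}\label{C}
\hC=(1-\sigma\cX^{-1})\hx.
\end{equation}
By Lemma~\ref{lem:proj} and \eqref{C}, the operators $A$ and $\cX$ commute and $\bW=M\hx+M\cX^{-1}\hx$. Both sides of \eqref{A} commute with $A$ and $\cX$, so they agree on all of $\bW$.

A submodule is invariant under $Y^--Y^+$, which is diagonal in the basis \eqref{basis} with distinct eigenvalues. It is therefore spanned by a subset of that basis. It is also invariant under $P$ and $\wt P$, so by \eqref{P} the subset contains the neighbours in \eqref{basis} of each of its members. Hence the submodule is $0$ or $\bW$.
\end{proof}

\section{The non-symmetric dual $q$-Krawtchouk polynomials}\label{S:poly}

The Al-Salam--Chihara polynomials are
\begin{equation}\label{ASC}
Q_n(\eta;a,b)=a^{-n}\sum_{k=0}^n\frac{(q^{-n};q)_k\,(a\eta;q)_k\,(a\eta^{-1};q)_k}{(q;q)_k}\,(abq^k;q)_{n-k}\,q^k .
\end{equation}
They satisfy $Q_0=1$ and, with $Q_{-1}=0$,
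\begin{equation}\label{ASCrec}
\xi Q_n=Q_{n+1}+(a+b)q^nQ_n+(1-q^n)(1-abq^{n-1})Q_{n-1};
\end{equation}
see \cite[Section~14.8]{KLS}. This is an identity of rational functions in $q,a,b,\eta$, so it is valid for $q>1$. It shows that $Q_n$ is monic of degree $n$ in $\xi$. For $ab=q^{-d}$ and $n\leqslant d$, the $Q_n$ are the monic dual $q$-Krawtchouk polynomials.

Let $F_{a,b}(z)=\sum_{n\geqslant0}Q_nz^n/(q;q)_n$, a formal power series in $z$. Comparing coefficients, \eqref{ASCrec} says that $F_{a,b}$ is the unique series with constant term $1$ such that
\begin{equation}\label{qdiff}
(1-\eta z)(1-\eta^{-1}z)F_{a,b}(z)=(1-az)(1-bz)F_{a,b}(qz).
\end{equation}
The series $(1-az)F_{aq,b}$ and $(1-bz)F_{a,bq}$ also satisfy this equation, so both equal $F_{a,b}$. Put $H=F_{\tau,\sigma}$ and $G=F_{\tau q,\sigma q}$. Then
\begin{equation}\label{contig}
\begin{gathered}
F_{\tau,\sigma q}=(1-\tau z)G,\qquad F_{\tau q,\sigma}=(1-\sigma z)G,\\
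H(z)=(1-\tau z)(1-\sigma z)G(z),\qquad H(qz)=(1-\eta z)(1-\eta^{-1}z)G(z),
\end{gathered}
\end{equation}
where the last identity is \eqref{qdiff} for $G$.

Let $h_i$, $h_i^\perp$, $\wt h_i$, $\wt h_i^\perp$ denote $Q_i(\eta;a,b)$ for $(a,b)=(\tau,\sigma)$, $(\tau q,\sigma q)$, $(\tau,\sigma q)$, $(\tau q,\sigma)$ respectively, and let
\[
p^\perp=\eta^{-1}(\eta-\tau)(\eta-\sigma),\qquad \wt p=1-\sigma\eta^{-1},\qquad \wt p^{\perp}=1-\tau\eta^{-1}.
\]
In the sum \eqref{ASC} for $h_{D-1}^\perp$ we have $abq^{n-1}=1$, so only the term $k=n$ survives. Hence
\begin{equation}\label{top}
h_{D-1}^\perp=\prod_{n=1}^{D-1}(\xi-\tau q^n-\tau^{-1}q^{-n}).
\end{equation}

\begin{Definition}\label{def:ell}
Put $\ell_{-1}^\pm=0$, and for $i\geqslant0$ put
\[
\ell_i^+=\frac{h_{i+1}-p^\perp h_i^\perp}{\tau^{i+1}(1-q^D)(q;q)_i},\qquad
\ell_i^-=\frac{(q^D-q^i)h_i-(1-q^i)p^\perp h_{i-1}^\perp}{\tau^i(q^D-1)(q;q)_i}.
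\]
Those with $0\leqslant i\leqslant D-1$ are the \emph{non-symmetric dual $q$-Krawtchouk polynomials} of \cite{LT}.
\end{Definition}

\begin{Lemma}\label{lem:gf}
The series $L^\pm=\sum_{i\geqslant0}\ell_i^\pm\,(\tau z)^i$ satisfy
\begin{gather}
L^+=\sigma(z-\eta^{-1})G,\label{Lplus}\\
L^-+\tau zL^+=H,\qquad (1-\sigma z)(L^-+L^+)=\wt p\,H.\label{system}
\end{gather}
\end{Lemma}

\begin{proof}
By Definition~\ref{def:ell} and \eqref{contig},
\begin{align*}
\tau(1-q^D)L^+&=\frac{H(z)-H(qz)}{z}-p^\perp G\\
&=\bigl(\xi-\tau-\sigma+(\tau\sigma-1)z-p^\perp\bigr)G=(1-\tau\sigma)(\eta^{-1}-z)G.
\end{align*}
As $\tau\sigma=q^{-D}$, this is \eqref{Lplus}. The definition also gives
\begin{equation}\label{sum}
\ell_i^-+\ell_{i-1}^+=\frac{h_i}{\tau^i(q;q)_i},
\end{equation}
which is the first equation in \eqref{system}. The second follows from
\begin{equation}\label{Lsum}
L^-+L^+=H+(1-\tau z)L^+=\wt p\,(1-\tau z)G.\qedhere
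\end{equation}
\end{proof}

\begin{Remark}
The second expression for the $\ell_i^\pm$ in \cite[Proposition~9.1]{LT} is now immediate. Indeed, $\wt p\,(1-\tau z)-\wt p^\perp(1-\sigma z)=(\sigma-\tau)(z-\eta^{-1})$ and $\sigma-\tau=\sigma(1+s)/s$. So \eqref{contig}, \eqref{Lplus} and \eqref{Lsum} give
\[
\ell_i^+=\frac{s\,(\wt p\,\wt h_i-\wt p^\perp\wt h_i^\perp)}{\tau^i(1+s)(q;q)_i},\qquad
\ell_i^-=\frac{\wt p\,\wt h_i+s\,\wt p^\perp\wt h_i^\perp}{\tau^i(1+s)(q;q)_i}.
\]
\end{Remark}

Let $\fL_i$ be the span of the $\eta^n$ with $-i\leqslant n\leqslant i-1$, and put $\fL=\fL_D$. By \eqref{Lplus} we have $\tau^i(q;q)_i\,\ell_i^+=\sigma((1-q^i)h_{i-1}^\perp-\eta^{-1}h_i^\perp)$. Together with \eqref{sum}, this shows that
\begin{equation}\label{lead}
\tau^i(q;q)_i\,\ell_i^+\equiv-\sigma\eta^{-i-1},\qquad \tau^i(q;q)_i\,\ell_i^-\equiv\eta^i\pmod{\fL_i}.
\end{equation}
Hence the $\ell_i^\pm$ with $0\leqslant i\leqslant D-1$ form a basis of $\fL$.

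\begin{Proposition}\label{prop:transfer}
For all $i\geqslant0$ we have $\ell_i^\pm(\cX)\hx=\hC_i^\pm$. In particular, $f\mapsto f(\cX)\hx$ is a bijection from $\fL$ to $\bW$.
\end{Proposition}

\begin{proof}
By (F1) and \eqref{A}, the following holds on $\bW$ for all $i\geqslant0$:
\[
\cA A_i=\tau(1-q^{i+1})A_{i+1}+(\tau+\sigma)q^iA_i+\tau^{-1}(1-\tau\sigma q^{i-1})A_{i-1}.
\]
(For $i=D+1$ the last coefficient vanishes.) This is \eqref{ASCrec} for the sequence $\tau^i(q;q)_iA_i$. So the substitution $\eta=\cX$ turns $H$ into $H_\cX=\sum_iA_i(\tau z)^i$.

Put $\mathbf{C}^\pm=\sum_i\hC_i^\pm(\tau z)^i$. By \eqref{basic} and \eqref{C},
\[
\mathbf{C}^-+\tau z\mathbf{C}^+=H_\cX\hx,\qquad
(1-\sigma z)(\mathbf{C}^-+\mathbf{C}^+)=H_\cX\hC=H_\cX\,\wt p(\cX)\hx.
\]
By \eqref{system}, the series $\sum_i\ell_i^\pm(\cX)\hx\,(\tau z)^i$ solve the same two equations. The determinant $(1-\tau z)(1-\sigma z)$ is a unit in $\mathbb{C}[[z]]$, so the two solutions coincide.
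\end{proof}

\begin{Theorem}\label{thm:rec}
For $0\leqslant i\leqslant D-1$,
\begin{align*}
\eta\,\ell_i^-&=(\tau+\sigma)(q^i-q^D)\ell_{i-1}^++(\tau+\sigma)q^i\ell_i^-+\tau(q^D-q^{i+1}+1)\ell_i^++\tau(1-q^{i+1})\ell_{i+1}^-,\\
\eta^{-1}\ell_i^-&=\sigma(q^D-q^i)\ell_{i-1}^-+(\tau+\sigma)(q^D-q^i)\ell_{i-1}^+-\tau(q^D-q^i+1)\ell_i^+,\\
\eta\,\ell_i^+&=\sigma(q^D-q^i)\ell_{i-1}^+-\sigma q^i\ell_i^-,\\
\eta^{-1}\ell_i^+&=\sigma q^{i+1}\ell_i^-+(\tau+\sigma)q^{i+1}\ell_i^++\tau(1-q^{i+1})\ell_{i+1}^+.
\end{align*}
Here $\sigma=\tau^{-1}q^{-D}$, and the boundary terms are
\[
\ell_D^-=\frac{p^\perp h_{D-1}^\perp}{\tau^D(q;q)_D},\qquad \ell_D^+=-\tau^{-1}\eta^{-1}\ell_D^-.
\]
\end{Theorem}

\begin{proof}
With $\cX$ and $\hC_j^\pm$ in place of $\eta$ and $\ell_j^\pm$, the four relations are read off from \eqref{blocks}: each coefficient of $\cX=\cT'\cT$ or $\cX^{-1}=\cT^{-1}\cT'^{-1}$ is a single product of two matrix entries. By Proposition~\ref{prop:transfer}, the difference $f$ of the two sides of any of the relations therefore satisfies $f(\cX)\hx=0$. By \eqref{lead}, the only monomials outside $\fL_{i+1}$ that occur are $\eta^{i+1}$ in the first relation and $\eta^{-i-2}$ in the last, and in both cases they cancel. Thus $f\in\fL$, and so $f=0$.

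The value of $\ell_D^-$ is the case $i=D$ of Definition~\ref{def:ell}. By \eqref{contig} and \eqref{Lplus} we have $(\eta-z)L^+=-\sigma H(qz)$. Taking the coefficient of $z^D$ and using \eqref{sum}, we get $\tau\eta\,\ell_D^+-\ell_{D-1}^+=-(\ell_D^-+\ell_{D-1}^+)$, which gives $\ell_D^+$.
\end{proof}

\section{The inner product and orthogonality}\label{S:orth}

By \eqref{top}, the zeros of $\ell_D^-$ are simple, and they are the $2D$ distinct purely imaginary numbers
\[
\lambda_i=\tau q^i\quad(0\leqslant i\leqslant D-1),\qquad \lambda_{-i}=\tau^{-1}q^{-i}\quad(1\leqslant i\leqslant D).
\]
By Proposition~\ref{prop:transfer}, $\ell_D^-(\cX)\hx=0$ and $\hx$ is a cyclic vector for $\cX$. Hence $\bW$ has a basis $\by_{-D},\dots,\by_{D-1}$ with
\[
\cX\by_j=\lambda_j\by_j,\qquad \hx=\sum_j\by_j.
\]
We have $\lambda_j+\lambda_j^{-1}=\lambda_k+\lambda_k^{-1}$ exactly when $|j|=|k|$. By \eqref{A}, the eigenspaces of $A$ on $\bW$ are therefore $\mathbb{C}\by_0$, $\mathbb{C}\by_{-D}$, and the planes $\mathbb{C}\by_i+\mathbb{C}\by_{-i}$ for $1\leqslant i\leqslant D-1$. They are mutually orthogonal. To find the remaining inner products, we first compute $w_j:=\langle\by_j,\hx\rangle$.

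\begin{Lemma}\label{lem:w}
The $w_j$ are positive, and
\begin{align*}
w_i&=(-1)^iq^{i(D+e-i)}\frac{(q^{1-D};q)_i}{(q;q)_i(-q^{e-i};q)_D}&&(0\leqslant i\leqslant D-1),\\
w_{-i}&=(-1)^{i-1}q^{i(D+e-i)}\frac{(q^{1-D};q)_{i-1}}{(q;q)_{i-1}(-q^{e-i+1};q)_D}&&(1\leqslant i\leqslant D).
\end{align*}
For $1\leqslant i\leqslant D-1$ we have $w_i:w_{-i}=u_i:v_i$, where
\[
u_i=(q^{D-i}-1)(1+q^{D+e-i}),\qquad v_i=q^{D-i}(q^i-1)(1+q^{e-i}).
\]
\end{Lemma}

\begin{proof}
Consider the linear functional $\mu(f)=\langle f(\cX)\hx,\hx\rangle=\sum_jw_jf(\lambda_j)$ on $\mathbb{C}[\eta,\eta^{-1}]$. By Proposition~\ref{prop:transfer}, it kills $\ell_i^+$ and $\ell_{i+1}^-$ for all $i\geqslant0$. By \eqref{sum} it kills $h_{i+1}$, and then by Definition~\ref{def:ell} it kills $p^\perp h_i^\perp$. Thus $\mu$ vanishes on $p^\perp\mathbb{C}[\xi]$.

Next put $\zeta=q\eta+\eta^{-1}$ and $K=(1-\eta z)G=-\sigma^{-1}\eta L^+$. Multiplying \eqref{qdiff} for $G$ by $1-q\eta z$ gives
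\[
(1-\zeta z+qz^2)K(z)=(1-\tau qz)(1-\sigma qz)K(qz).
\]
By induction on $i$, it follows that $\eta\ell_i^+$ is a polynomial in $\zeta$ of degree exactly $i$. Thus $\mu$ also vanishes on $\eta^{-1}\mathbb{C}[\zeta]$.

Among the $\lambda_j$, each pair $\{\lambda_{i-1},\lambda_{-i}\}$ with $1\leqslant i\leqslant D$ is a level set of $\zeta$. Each pair $\{\lambda_i,\lambda_{-i}\}$ with $1\leqslant i\leqslant D-1$ is a level set of $\xi$. Choosing a polynomial in $\zeta$, or in $\xi$, that is $1$ on one level set and $0$ on the others, we obtain
\[
\lambda_{i-1}^{-1}w_{i-1}+\lambda_{-i}^{-1}w_{-i}=0,\qquad p^\perp(\lambda_i)w_i+p^\perp(\lambda_{-i})w_{-i}=0.
\]
Since $\tau^{-2}=-q^{D+e}$, we have $p^\perp(\lambda_i)=\tau q^{i-D}v_i$ and $p^\perp(\lambda_{-i})=-\tau q^{i-D}u_i$, and these equations read
\begin{equation}\label{wrec}
w_{-i}=q^{D+e-2i+1}w_{i-1},\qquad v_iw_i=u_iw_{-i}.
\end{equation}
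Finally, $\hat X$ is fixed by $\pi$ and $\wt\pi$, so $\cX\hat X=\tau\hat X$. Hence $\by_0$ is the orthogonal projection of $\hx$ onto $\mathbb{C}\hat X$, and $w_0=1/|X|=1/(-q^e;q)_D$. The lemma follows from \eqref{wrec} by induction.
\end{proof}

\begin{Lemma}\label{lem:gram}
We have $\|\by_0\|^2=w_0$ and $\|\by_{-D}\|^2=w_{-D}$. For $1\leqslant i\leqslant D-1$,
\[
\langle\by_i,\by_{-i}\rangle=-\gamma_i,\qquad \|\by_{\pm i}\|^2=w_{\pm i}+\gamma_i,\qquad\text{where}\quad
\gamma_i=(q^D-1)\frac{w_iw_{-i}}{w_i+w_{-i}}.
\]
\end{Lemma}

\begin{proof}
From $\cT'\cT\by_j=\lambda_j\by_j$ we get $\cT\by_j=-\kappa'\lambda_j(1+P)\by_j$. The operators $\cT$ and $1+P$ are self-adjoint, and the numbers $\kappa'\lambda_j$ are real and distinct. Hence $\langle(1+P)\by_i,\by_{-i}\rangle=0$.

The vector $\mathbf{x}_i=\by_i+\by_{-i}$ is the component of $\hx$ in an eigenspace of $A$, so it spans the intersection of that eigenspace with $M\hx$. Since $\pi$ commutes with $A$, it acts on the eigenspace as the orthogonal projection onto $\mathbb{C}\mathbf{x}_i$. As $\langle\by_{\pm i},\mathbf{x}_i\rangle=w_{\pm i}$ and $\|\mathbf{x}_i\|^2=w_i+w_{-i}$, we get $\langle P\by_i,\by_{-i}\rangle=\gamma_i$. Therefore $\langle\by_i,\by_{-i}\rangle=-\gamma_i$. The norms now follow from $w_j=\sum_k\langle\by_j,\by_k\rangle$.
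\end{proof}

Put $n_0=1/(-q^e;q)_D$ and $n_{-D}=1/(-q^{-e};q)_D$. For $1\leqslant i\leqslant D-1$, put $d_i=1+q^{D+e-2i}$ and
\begin{align*}
n_i&=(-1)^iq^{i(D+e-i)}\frac{(q^{1-D};q)_i\,(1+q^D+q^{D+e-i}-q^{D-i})}{(q;q)_i\,(-q^{e-i};q)_D\,d_i},\\
n_{-i}&=(-1)^{i-1}q^{i(D+e-i-2)+D+e}\frac{(q^{1-D};q)_{i-1}\,(1+q^D+q^{i-e}-q^i)}{(q;q)_{i-1}\,(-q^{e-i+1};q)_D\,d_i},\\
n_i'&=(-1)^iq^{i(D+e-i-1)+D}\frac{(q^{1-D};q)_i}{(q;q)_{i-1}\,(-q^{e-i+1};q)_{D-1}\,d_i}.
\end{align*}
These are the weights of \cite[Lemma~10.5]{LT}.

\begin{Theorem}\label{thm:orth}
The formula
\[
\langle f,g\rangle_\fL=\sum_{j=-D}^{D-1}n_jf(\lambda_j)\overline{g(\lambda_j)}
+\sum_{i=1}^{D-1}n_i'\Bigl(f(\lambda_i)\overline{g(\lambda_{-i})}+f(\lambda_{-i})\overline{g(\lambda_i)}\Bigr)
\]
defines an inner product on $\fL$. For $0\leqslant i,k\leqslant D-1$ and $\varepsilon,\varepsilon'\in\{+,-\}$,
\[
\langle\ell_i^\varepsilon,\ell_k^{\varepsilon'}\rangle_\fL=\delta_{i,k}\,\delta_{\varepsilon,\varepsilon'}\,|C_i^\varepsilon|,
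\]
where $|C_i^\pm|$ is given by Lemma~\ref{lem:sizes}.
\end{Theorem}

\begin{proof}
We have $u_i+v_i=(q^D-1)d_i$, so Lemma~\ref{lem:w} gives $\gamma_i=w_iv_i/d_i=w_{-i}u_i/d_i$. Also
\[
d_i+v_i=1+q^D+q^{D+e-i}-q^{D-i},\qquad d_i+u_i=q^{D+e-2i}(1+q^D+q^{i-e}-q^i).
\]
Inserting the values of $w_{\pm i}$, we get $n_{\pm i}=w_{\pm i}+\gamma_i$ and $n_i'=-\gamma_i$. Moreover $w_0=n_0$ and $w_{-D}=q^{De-\binom D2}/(-q^{e-D+1};q)_D=n_{-D}$. So by Lemma~\ref{lem:gram}, $n_j=\|\by_j\|^2$ and $n_i'=\langle\by_i,\by_{-i}\rangle$. Since $f(\cX)\hx=\sum_jf(\lambda_j)\by_j$, it follows that
\[
\langle f,g\rangle_\fL=\langle f(\cX)\hx,g(\cX)\hx\rangle.
\]
Both assertions now follow from Proposition~\ref{prop:transfer}, because the $\hC_i^\pm$ are the characteristic vectors of disjoint sets.
\end{proof}

\begin{Remark}
The proof also writes the form as a sum of squares with positive coefficients:
\[
\langle f,f\rangle_\fL=\sum_{j=-D}^{D-1}w_j|f(\lambda_j)|^2+\sum_{i=1}^{D-1}\gamma_i\,\bigl|f(\lambda_i)-f(\lambda_i^{-1})\bigr|^2.
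\]
The second sum vanishes when $f$ is symmetric, and what remains is the dual $q$-Krawtchouk inner product.
\end{Remark}

\end{document}
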